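\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{claim}{Claim}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\SP}{\simeq^{p}_{\aleph_1,\aleph_1}}
\newcommand{\EQ}{\equiv_{\aleph_1,\aleph_1}}
\newcommand{\ef}{Ehrenfeucht-Fra\"\i{}ss\'e}
\newcommand{\cc}{\mathfrak c}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\C}{\mathcal C}
\newcommand{\R}{\mathcal R}
\newcommand{\K}{\mathcal K}
\newcommand{\rest}{{\restriction}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\fld}{fld}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\cf}{cf}

\title{Positional strategies and monadic dependence}
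\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove in ZFC that if the second player wins the \ef{} game of length $\omega_1$ on two monadically dependent structures in a countable binary vocabulary, then the structures have a $\sigma$-closed back-and-forth set. This covers all linear orders, trees and planar graphs, of any cardinality. Monadic dependence is the exact dividing line: for every other binary theory, strong partial isomorphism consistently fails to be transitive on the coloured substructures of its models.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ and $B$ be structures in one countable relational vocabulary. A \emph{back-and-forth set} for them is a nonempty set $I$ of countable partial isomorphisms, each of which can be extended within $I$ to take in any countably many further points of $A$ and $B$. If some such $I$ is \emph{$\sigma$-closed}, that is, contains an upper bound for each of its countable chains, then $A$ and $B$ are \emph{strongly partially isomorphic}, in symbols $A\SP B$. This is the relation that the classical uniqueness proofs for $\eta_1$-sets and saturated models establish, and it implies isomorphism in cardinality $\aleph_1$. Dickmann~\cite{Di} and Kueker~\cite{Ku} asked in 1975 whether it is elementary equivalence in some logic. For that it would at least have to be transitive, and the difficulty is that composing two back-and-forth sets need not preserve $\sigma$-closure. A transitive substitute is provided by a game.

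\begin{definition}
The \ef{} game of length $\omega_1$ on $A$ and $B$ has two players, $\forall$ and $\exists$. In each round $\forall$ names countably many points of the two structures, and $\exists$ answers with a countable partial isomorphism that covers them and extends her earlier answers. We write $A\EQ B$ if $\exists$ has a strategy for surviving all $\omega_1$ rounds.
\end{definition}

It is well known that $A\EQ B$ holds exactly when some $\sigma$-closed forcing makes $A$ and $B$ isomorphic. A $\sigma$-closed back-and-forth set gives $\exists$ a \emph{positional} strategy, one that uses the current map and not the way it was reached. So $A\SP B$ implies $A\EQ B$, and on any class where the converse holds, $\SP$ is transitive.

\begin{question}\label{q}
On which classes of structures do $\SP$ and $\EQ$ agree?
\end{question}

V\"a\"an\"anen and Veli\v ckovi\'c~\cite{VV} showed that they agree for structures of size at most $2^{\aleph_0}$, for structures of different sizes, and for trees of height $\omega_1$. In the other direction there is the following result of Shelah, V\"a\"an\"anen and Veli\v ckovi\'c, which is our starting point.

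\begin{theorem}[\cite{SVV}]
Consistently, {\rm CH} holds and there are structures $A$ and $B$ of size $\aleph_2$ for which $A\EQ B$ holds and $A\SP B$ fails.
\end{theorem}

We show that Question~\ref{q} is governed by a dividing line from classification theory. A theory is \emph{monadically dependent}, or monadically NIP, if no expansion of any of its models by unary predicates has the independence property \cite{BS,Sh}. A structure is monadically dependent if its theory is. Examples are all linear orders, all trees, well-founded or not \cite{Pa}, and all graphs whose finite induced subgraphs form a nowhere dense class \cite{AA} or have bounded twin-width \cite{TW}. We call a vocabulary \emph{binary} if it consists of unary and binary relation symbols. Our main result is a theorem of ZFC.

\begin{theorem}\label{main}
Suppose $A$ is a monadically dependent structure in a countable binary vocabulary. Then $A\EQ B$ implies $A\SP B$, for every $B$.
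\end{theorem}

In particular, strong partial isomorphism is an equivalence relation on linear orders and on trees of arbitrary height. The hypothesis is the right one. For a theory $T$, let $\K(T)$ be the class of substructures of models of $T$, expanded by countably many unary predicates.

\begin{theorem}\label{gap}
For a theory $T$ in a countable binary vocabulary the following are equivalent.
\begin{enumerate}
\item $T$ is monadically dependent.
\item In every forcing extension, $\SP$ and $\EQ$ agree on $\K(T)$.
\item In every forcing extension, $\SP$ is transitive on $\K(T)$.
\end{enumerate}
\end{theorem}

To prove Theorem~\ref{main} we make $\exists$ write her memory into the map she is building. Coding the past into the current move is a familiar device, see \cite{GT}. The problem is to find room for the code, and to keep later moves from spelling out a false one. We take the least cardinal whose collapse makes the structures isomorphic. Its minimality yields many points at which $\exists$ has a free choice, provided she can forget part of her memory. If these points are spread out, they carry the code. If they lie along a single chain, monadic dependence turns the chain into many disjointly supported automorphisms, and these carry the code instead.

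The paper is arranged as follows. In \S2 we prove the model-theoretic facts we need. In \S3 we introduce plays with a local, partly erasable memory, and in \S4 we show how to code such a play into its own map. Theorem~\ref{main} is proved in \S5. In \S6 we prove Theorem~\ref{gap}, whose negative half adapts the example of \cite{SVV}. Some questions are collected in \S7.

\section{Bridges and blocks}

In this section we split a structure into pieces on which isomorphisms can be chosen independently, and show that in the monadically dependent case each piece is attached to the rest in only countably many ways. All vocabularies are countable and binary. The letter $R$ ranges over atomic formulas in the variables $x,y$, so equality and converses are included.

We begin with the obstruction to monadic dependence. It is a version of the forbidden patterns of Dreier, M\"ahlmann and Toru\'nczyk~\cite{DMT}.

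\begin{definition}
An \emph{array} is a family $c=(c_{ij})_{i,j\in\mathbb Q}$ of points of a structure. A collection of arrays is \emph{homogeneous} if for all $c,d$ in it, possibly equal, the atomic type of $(c_{ij},d_{i'j'})$ depends only on how $i$ compares with $i'$ and $j$ with $j'$. If this type is not constant, $c$ and $d$ are \emph{tied}. A \emph{bridge} is a homogeneous sequence $c^0,\dots,c^{r+1}$ in which consecutive arrays are tied, $c^0_{ij}=a_i$ depends only on $i$, and $c^{r+1}_{ij}=b_j$ depends only on $j$.
\end{definition}

By homogeneity a constant array is tied to nothing, and $r\geq1$ in every bridge. By the product Ramsey theorem and compactness, countably many families indexed by a product of two infinite linear orders can be replaced by homogeneous arrays in an elementary extension. This can be done keeping every first order statement that held of all pairs of cells in a given relative position.

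\begin{lemma}\label{shortest}
Let $c^0,\dots,c^{r+1}$ be a bridge of least length among the bridges in models of $T$.
\begin{enumerate}
\item The points $a_i$, $b_j$ and $c^t_{ij}$, for $1\le t\le r$, are all distinct.
\item For $1\le t<r$, some $R$ has one truth value on the pairs $(c^t_{ij},c^{t+1}_{ij})$ and the opposite value on all other pairs $(c^t_{ij},c^{t+1}_{i'j'})$.
\item For some $R$, two entries of $c^1$ have the same $R$-neighbours among the $a_i$ exactly when they are in the same row, and distinct $a_i$ have distinct sets of $R$-neighbours in $c^1$. The same holds for $c^r$, the $b_j$ and columns.
\end{enumerate}
\end{lemma}

\begin{proof}
By minimality $c^1,\dots,c^r$ are distinct arrays and each depends on both indices. An equality $c^s_{ij}=c^t_{i'j'}$ with $i\ne i'$ makes both arrays independent of the first index, and similarly if $j\neq j'$. Since $c^0$ and $c^{r+1}$ are not constant, (1) follows.

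Let $1\le t<r$, and suppose that for some fixed $j\ne j'$ the type of $(c^t_{ij},c^{t+1}_{i'j'})$ depends on $i,i'$. Put $a'_i=c^t_{ij}$ and keep only the columns on the same side of $j$ as $j'$. Then $a',c^{t+1},\dots,c^{r+1}$ is a shorter bridge. So this does not happen, and symmetrically for fixed $i\neq i'$ the type does not depend on $j,j'$. Hence it is constant for $(i,j)\neq(i',j')$, which gives (2). For (3), choose $R$ so that the truth value of $R(a_{i'},c^1_{ij})$ is a nonconstant function of how $i'$ compares with $i$.
\end{proof}

\begin{proposition}\label{bridge}
$T$ is monadically dependent if and only if no model of $T$ contains a bridge.
\end{proposition}

\begin{proof}
Given a shortest bridge, name each array by a predicate, and name an arbitrary set $Y$ of entries of $c^1$. By Lemma~\ref{shortest} a single formula says of $x$ in $c^1$ and $y$ in $c^r$ that $Y$ contains the entry in the row of $x$ and the column of $y$. For suitable $Y$ it has the independence property.

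For the converse we use a theorem of Braunfeld and Laskowski \cite[Theorem~1.2]{BL}: if $T$ is not monadically dependent, then its universal part admits pre-coding by an existential formula. In particular, in a substructure of a model of $T$ there are tuples $\bar d_i,\bar e_j$ and points $c_{ij}$, for $i,j\in\mathbb Q$, and an existential formula $\varphi$ with parameters, such that $\varphi(\bar d_i,\bar e_j,c_{ij})$ holds, while $\varphi(\bar d_{i'},\bar e_j,c_{ij})$ fails for $i'<i$ and $\varphi(\bar d_i,\bar e_{j'},c_{ij})$ fails for $j'>j$.

Regard $c$, the coordinates of $\bar d$ and $\bar e$, the parameters and the existential witnesses as arrays, and make them homogeneous. Let $\mathcal U$ consist of the coordinates of $\bar d$ and the arrays joined to them by a sequence of ties. If there is no bridge, $\mathcal U$ contains no coordinate of $\bar e$. No array in $\mathcal U$ is tied to one outside. So we may read the arrays in $\mathcal U$ at one cell and the others at another, without changing the atomic type of the resulting tuple. This gives $\varphi(\bar d_i,\bar e_{j'},c_{ij})$ if $c\in\mathcal U$ and $\varphi(\bar d_{i'},\bar e_j,c_{ij})$ otherwise, a contradiction.
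\end{proof}

We now define the pieces. They are relatives of the forking components of \cite{BS} and of the flip metrics of \cite{Sep}.

\begin{definition}
Let $S\subseteq A$. Two complete $1$-types $p,p'$ over $S$ are \emph{$R$-linked} if $p(x)\cup p'(y)$ is consistent both with $R(x,y)$ and with its negation. A \emph{block of types} is a connected component of the graph of all links, and a \emph{block over $S$} is a nonempty set consisting of all realizations in $A$ of some block of types.
\end{definition}

Each point of $S$ is a block by itself. Let $A$ and $B$ be disjoint and elementarily equivalent, and let $f$ be a partial elementary map from $A$ to $B$. We write $\fld f$ for the union of its domain and range. An \emph{$f$-block} is a nonempty set consisting of the realizations in $A$ of a block of types over $\dom f$, together with the realizations in $B$ of its image under $f$. The $f$-blocks partition $A\cup B$. If $f$ is countable there are at most $\cc=2^{\aleph_0}$ of them. If $f\cup\{(a,b)\}$ is elementary, then $a$ and $b$ are in the same $f$-block.

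\begin{lemma}\label{blocks}\leavevmode
\begin{enumerate}
\item Blocks over a larger set refine blocks over a smaller one. Two points in different blocks over $S$ are in different blocks over a countable subset of $S$.
\item Suppose that for each $f$-block $X$ we have a map $e_X$ with field in $X$ such that $f\cup e_X$ is elementary. Then $f\cup\bigcup_Xe_X$ is elementary.
\item If $e\subseteq f$, every $e$-block disjoint from $\fld(f\setminus e)$ is an $f$-block.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Restrictions of linked types are linked. Being $R$-linked is a closed condition. So by compactness two types over $S$ are joined by a chain of links through $R_1,\dots,R_r$ if and only if their restrictions to each finite subset of $S$ are. There are only countably many sequences $R_1,\dots,R_r$.

(2) Extend each $f\cup e_X$ to an isomorphism between fixed monster models of $A$ and $B$. Use it on the realizations of the corresponding block of types, and use any isomorphism extending $f$ on the remaining blocks of types. The result is a bijection. It preserves atomic formulas across different blocks, since these are determined by the types over $\dom f$. So it is an isomorphism.

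(3) By the same argument, an automorphism of the monster model over $\dom e$ can be changed to the identity outside the given block. Hence each type in that block has a unique extension to $\dom f$, and linked types stay linked.
\end{proof}

The proof of (1) also shows that blocks are absolute. An isomorphism $g$ in any forcing extension takes blocks over $S$ to blocks over $g[S]$.

\begin{definition}
Let $M\prec A$. A \emph{component} over $M$ is a block over $M$ that is disjoint from $M$. The \emph{$R$-trace} of a point $z$ is $\{m\in M:R(z,m)\}$. A \emph{base} of a component $C$ is a countable $S_C\subseteq C$ such that, for every $R$ and $z\in C$, some point of $S_C$ has the same $R$-trace as $z$.
\end{definition}

\begin{lemma}\label{trace}
If $z,z'$ lie in a component $C$ and have the same $R$-trace, then $R(z,w)\leftrightarrow R(z',w)$ for all $w\notin C$.
\end{lemma}

\begin{proof}
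The type of $w$ over $M$ is linked neither to that of $z$ nor to that of $z'$. By compactness it contains a formula $\eta(y)$ that decides both $R(z,y)$ and $R(z',y)$. Now replace $w$ by a point of $M$ satisfying $\eta$.
\end{proof}

\begin{proposition}\label{base}
If $A$ is monadically dependent and $M\prec A$, every component over $M$ has a base.
\end{proposition}

\begin{proof}
Suppose $C$ has none, and fix $z\in C$. Then for some $R$ and $R_1,\dots,R_r$ the chains $\tp(z/M)=p_0,p_1,\dots,p_r$, with $p_{t-1}$ being $R_t$-linked to $p_t$, end in infinitely many different $R$-traces. By recursion on $j<\omega$ choose two such chains whose final traces agree on $b_0,\dots,b_{j-1}$ and differ at a point $b_j\in M$.

Work in a monster model. Every realization of $p_{t-1}$ is $R_t$-related to one realization of $p_t$ and not to another. So each of our chains gives a binary tree of points with root $z$, in which the nodes at depth $t\leq r$ realize $p_t$ and each inner node distinguishes its two children by an atomic formula. Let $\bar z$ list all these trees. Choose realizations $\bar z_i$ of $\tp(\bar z/M)$, for $i<\omega$, such that $\tp(\bar z_i/M\bar z_{<i})$ is finitely satisfiable in $M$. Then no entry of $\bar z_{i'}$ distinguishes two entries of an earlier $\bar z_i$ that have the same type over $M$.

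Each position $u$ in the pair of trees now gives a family $u_{ij}$, and the roots depend only on $i$. Make these families and $(b_j)$ homogeneous. If $u$ has children $v,v'$, then $u_{ij}$ distinguishes $v_{ij}$ from $v'_{ij}$, whereas $u_{i'j}$ does not for $i'>i$. So $u$ is tied to one of its children, and in each tree a path of ties leads from the root to a leaf. Call these leaves $v$ and $w$. Then $b_j$ distinguishes $v_{ij}$ from $w_{ij}$ by $R$, whereas $b_{j'}$ does not for $j'<j$. So one of the two leaves is tied to $b$. This gives a bridge, contrary to Proposition~\ref{bridge}.
\end{proof}

\section{Histories}

In this section we give a criterion for strong partial isomorphism and describe the plays to which it will be applied. Fix disjoint structures $A$ and $B$, and put $U=A\cup B$.

\begin{lemma}\label{criterion}
Let $\T$ be a tree in which countable chains have upper bounds. Suppose that to each $s\in\T$ we assign a partial isomorphism $F_s$, increasing with $s$, and a countable $f_s\subseteq F_s$, so that:
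\begin{enumerate}
\item if $f_s\subseteq F_t$ then $s$ and $t$ are comparable;
\item for all $s\in\T$ and $y\in U$ there is $t\geq s$ with $y\in\fld F_t$.
\end{enumerate}
Then $A\SP B$.
\end{lemma}

\begin{proof}
Let $I$ consist of the countable $p$ such that $f_s\subseteq p\subseteq F_s$ for some $s$. By (2) this is a back-and-forth set. If $(p_n)_n$ increases in $I$, the witnesses $s_n$ are pairwise comparable by (1). For an upper bound $t$ of the $s_n$ we have $f_t\cup\bigcup_np_n\in I$.
\end{proof}

Let $Q_\lambda$ be the tree $\lambda^{<\omega_1}$, regarded as a forcing notion. We use two standard facts. First, $Q_\lambda$ is homogeneous. Second, for every $\sigma$-closed forcing of size at most $\lambda^{\aleph_0}$, it adds a generic filter through any given condition; see \cite[\S14]{Cu}. For the rest of this section and the next, fix an uncountable $\lambda$ such that $Q=Q_\lambda$ forces $A\cong B$. We write $G:\omega_1\to\lambda$ for the generic function. A ground model subset of $A$ or of $B$ is a \emph{support} if, in $V[G]$, some nontrivial automorphism of that structure is the identity outside it.

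\begin{lemma}\label{bank}
If there are $\lambda$ pairwise disjoint supports, then $A\SP B$.
\end{lemma}

\begin{proof}
We may assume they lie in $A$ and are indexed as $H_i$, $i\in\omega_1\times\lambda$. By homogeneity we can fix in $V$ points $d_i\neq d'_i$ such that, in $V[G]$, an automorphism $\alpha_i$ supported in $H_i$ takes $d_i$ to $d'_i$. Fix in $V$ a well-ordering $\lhd$ of $B$, and in $V[G]$ an isomorphism $g:A\to B$. The sequence $(g\alpha_i^n(d_i))_{n\in\mathbb Z}$ has distinct consecutive terms and cannot be $\lhd$-monotone. So for suitable exponents the isomorphism $h=g\circ\prod_i\alpha_i^{n_i}$ satisfies
$$h(d_{\beta,\xi})\lhd h(d'_{\beta,\xi})\quad\text{if and only if}\quad G(\beta)=\xi .$$
Let $\T$ be the set of $s\in Q$ that decide $h$ at $d_{\beta,s(\beta)}$ and $d'_{\beta,s(\beta)}$ for all $\beta\in\dom s$. It is dense and closed under unions of countable chains. Let $f_s$ record these values and let $F_s$ consist of all pairs that $s$ forces into $h$. Lemma~\ref{criterion} applies.
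\end{proof}

\begin{remark}
This explains why Theorem~\ref{gap} concerns $\K(T)$ and not the models of $T$. If a theory says that every point can be transposed with a twin, then Lemma~\ref{bank} with $\lambda=|U|$ shows that the two relations agree on its models, however complicated it is otherwise.
\end{remark}

Fix a $Q$-name $\dot g$ for an isomorphism from $A$ to $B$. Two points are \emph{partners below $q$} if some extension of $q$ forces $\dot g$ to pair them, and \emph{partners} if this holds for $q=\emptyset$. A condition \emph{decides} $y\in U$ if $y$ has only one partner below it. Let $\chi$ be a large regular cardinal. A \emph{level} is a model $N\prec H(\chi)$ that contains $A,B,\lambda,\dot g$ and is closed under partners. The \emph{components over $N$} are those of $A$ over $A\cap N$ and of $B$ over $B\cap N$. If $N$ is countably closed and $q\in Q$, let $q^N$ be the longest initial segment of $q$ that lies in $N$.

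For $X\subseteq U$, let $\dot g\rest X$ be the set of pairs in $\dot g$ with an entry in $X$. A condition \emph{fits $f$ on $X$} if it forces $f\cup\dot g\rest X$ to be elementary. If $X$ is an $f$-block, such a condition forces $\dot g$ to map $X\cap A$ onto $X\cap B$.

\begin{definition}
Let $E$ be a set of countably closed levels, well-ordered by inclusion, and let $t\in Q$ belong to all of them. A \emph{history} is a countable well-ordered sequence of moves. It determines a countable elementary map $f$ and a \emph{memory} $m:U\to Q$, which is constant on each $f$-block $X$ with a value $m(X)$ that fits $f$ on $X$. At the start $f=\emptyset$ and $m$ has constant value $t$. There are two kinds of move.
\begin{enumerate}
\item \emph{Ordinary move.} Choose an $f$-block $X$ and $q\supseteq m(X)$, and change the memory on $X$ to $q$. Optionally, add to $f$ one pair from $X$ that $q$ forces into $\dot g$.
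\item \emph{Reset at $N\in E$.} Choose an $(f\cap N)$-block $X$ disjoint from $\fld f\setminus N$, and a condition $q\in N$ that extends $m(X)^N$ and fits $f$ on $X$. Change the memory on $X$ to $q$.
\end{enumerate}
At a limit stage $f$ is the union of the earlier maps, and $m(y)$ is the union of those conditions that are initial segments of all sufficiently late values of $m(y)$.
\end{definition}

The set $X$ in a reset is an $f$-block by Lemma~\ref{blocks}(3). When a pair is added in one block, the memory still fits on the others by Lemma~\ref{blocks}(2). Note that
\begin{equation}\label{keep}
\text{a reset at $N$ preserves every initial segment of $m(y)$ lying in $N$.}
\end{equation}
We must check limit stages.

\begin{lemma}
At a limit stage $\gamma$, the memory fits $f$ on each $f$-block.
\end{lemma}

\begin{proof}
Let $y$ lie in the $f$-block $X$, and write $f_\beta,m_\beta$ for the values at stage $\beta$. Given $\beta_0<\gamma$, consider the resets between $\beta_0$ and $\gamma$ that affect $y$. If there are none, let $\beta=\beta_0$. Otherwise let $\beta$ be the stage just after one of least level. By (\ref{keep}), $m_\beta(y)$ is an initial segment of all later values up to $m_\gamma(y)$. Hence $m_\gamma(y)$ fits $f_\beta$ on $X$ for cofinally many $\beta$, and so it fits $f$ on $X$.
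\end{proof}

By the field and the blocks of a history we mean those of its map. Any point can be added to the field by an ordinary move. A point $y$ is \emph{settled} at a history $\pi$ if, at all extensions of $\pi$, the memory $m(y)$ decides $y$ and gives it the same partner. Let $F(\pi)$ be the set of pairs so obtained. It contains $f$, increases with $\pi$, and is elementary by Lemma~\ref{blocks}(2).

In $V[G]$ we may choose for each block $X$ a $V$-generic filter through $m(X)$, or through any given extension of it, and use that filter to evaluate $\dot g\rest X$. The union of these maps is an isomorphism that extends $F(\pi)$ and pairs only partners. We call it a \emph{completion} of $\pi$.

\begin{lemma}\label{reset}
Let $\pi$ be a history, let $N\in E$, and let $y$ lie in the component $C$ over $N$.
\begin{enumerate}
\item If $C$ meets the field of $\pi$, no later reset at a level $N'\subseteq N$ affects $y$.
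\item Otherwise there is a countable $S\subseteq U\cap N$ with the following property. At any extension of $\pi$ that adds only points of $N$ and has $S$ in its field, the block of $y$ can be reset at $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (1), the $(f\cap N')$-block of $y$ includes $C$, and so meets $\fld f\setminus N'$.

For (2), say $y\in A$. By Lemma~\ref{blocks}(1), choose a countable $S\subseteq A\cap N$ over which the block of $y$ misses $\dom f\setminus N$. Let $f',m'$ be the map and memory of an extension as described, put $e=f'\cap N$, and let $X$ be the $e$-block of $y$. Then $X$ misses $\fld f'\setminus N$. As $N$ is countably closed, $e\in N$ and $\cc\subseteq N$, so $X\in N$. The condition $m'(X)$ extends $m'(X)^N$ and fits $e$ on $X$. By elementarity some $q\in N$ does the same, and $q$ fits $f'$ on $X$ by Lemma~\ref{blocks}(2).
\end{proof}

\section{Coding a history into its map}

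The aim of this section is to produce trees of histories that satisfy condition (1) of Lemma~\ref{criterion}. At each branching, every successor writes a certificate into its map and undertakes never to write those of its siblings. We keep $E$ and $t$ fixed.

Let $N$ be a level and $s\in Q\cap N$. A point $y$ is \emph{loose over $(N,s)$} if no extension of $s$ in $N$ decides it. Such a point lies outside $N$, and we call its component loose over $(N,s)$ as well.

\begin{definition}
A \emph{register of level $N\in E$} is a countably infinite set $r$ of points that lie in distinct components over $N$ and belong to all larger members of $E$. A set \emph{hits $r$ $k$ times} if it meets $k$ of these components. A family of registers is \emph{sparse} if each two-element set hits only countably many of them twice. The register $r$ is \emph{free} at a history if, at all its extensions, every $y\in r$ is loose over $(N,m(y)^N)$.

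A \emph{certificate on $r$} is a countable partial injection from $A$ to $B$ whose field includes $r$. A history \emph{refutes} it if its map pairs some point of $r$ differently. A \emph{ban} at $\pi$ is a set $\C$ of certificates, countably many on each member of a sparse family of registers free at $\pi$. An extension of $\pi$ is \emph{safe} for $\C$ if its field hits the register of each unrefuted member of $\C$ at most once. It is \emph{tame} for $\C$ if it hits each such register finitely often.
\end{definition}

The union of a countable chain of safe histories is safe, and adding one pair to a safe history leaves it tame. Fix a set $W\subseteq U$ that is closed under partners and includes all the registers we use and all $U\cap N$ for $N\in E$. In this section all histories have their field in $W$.

\begin{lemma}\label{clean}
Let $\C$ be a ban at $\pi$, and let $\pi$ be tame for $\C$. Then $\pi$ has a safe extension, and no member of $\C$ is included in $F(\pi)$. If $N\in E$ and all levels in $\C$ are below $N$, the extension need only add points of $N$.
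\end{lemma}

\begin{proof}
We argue by induction on $N$, treating the unrestricted statement as a final step above all of $E$.

We first show how to refute one unrefuted $c\in\C$, on a register $r$ of level $N'$, while staying tame. Choose $y\in r$ whose component misses the field, and take $S$ from Lemma~\ref{reset}(2). Apply the induction hypothesis to the certificates of level below $N'$. Then add the points of $S$ one at a time, applying it again after each. The result is safe for those certificates. We have added only points of $N'$, and these hit no register of level $N'$ or higher.

Now reset the block of $y$ at $N'$. The new memory lies in $N'$, so by freeness it does not decide $y$. An ordinary move therefore gives $y$ a partner different from the one in $c$. This adds one pair, so the history is tame for $\C$. The pair lies in $N$, since $r\subseteq N$. As $c$ has been refuted in an extension of $\pi$, we also see that $c\not\subseteq F(\pi)$.

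By sparseness, at any time only countably many certificates have a register that is hit more than once. With the usual bookkeeping, $\omega$ applications of the above procedure refute every certificate that is ever in this situation. The union is safe.
\end{proof}

\begin{proposition}\label{coding}
Suppose that to each history $\pi$ we assign an uncountable sparse family $\R(\pi)$ of registers free at $\pi$, and a set $L(\pi)$ of at most $|\R(\pi)|$ extensions of $\pi$. Then there is a tree $\T$ of histories, closed under unions of countable chains, such that:
\begin{enumerate}
\item if $\pi,\pi'\in\T$ are incomparable, the map of $\pi$ is not included in $F(\pi')$;
\item each $\pi\in\T$ is safe for a ban $\C^+$ at $\pi$ such that every member of $L(\pi)$ that is tame for $\C^+$ is extended by a successor of $\pi$ in $\T$.
\end{enumerate}
\end{proposition}

\begin{proof}
Each node $\pi$ will carry a ban $\C$ for which it is safe, and the bans increase along branches. We start with the empty history and the empty ban, and take unions at limits. This is legitimate because a countable union of sparse families is sparse.

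Given $\pi$ and $\C$, let $\mu=|\R(\pi)|$ and list $L(\pi)\cup\{\pi\}$ as $\rho_\xi$, $\xi<\mu$. We define histories $\pi_\xi$ and certificates $c_\xi$ by recursion. Let $\C_\xi=\C\cup\{c_\eta:\eta<\xi\}$. Choose a new register $r_\xi\in\R(\pi)$ that is hit at most once by $\pi$ and at most once by each earlier $\pi_\eta$. Fewer than $\mu$ registers are excluded. Start from $\rho_\xi$ if it is tame for $\C_\xi$, and from $\pi$ otherwise. Using Lemma~\ref{clean} repeatedly, extend this history to some $\pi_\xi$ that is safe for $\C_\xi$ and has $r_\xi$ in its field. Let $c_\xi$ be its map, regarded as a certificate on $r_\xi$.

By the choice of the later registers, $\pi_\xi$ is safe for $\C\cup\{c_\eta:\eta\neq\xi\}$. We make it a successor of $\pi$, with this ban. Then (2) holds with $\C^+=\C\cup\{c_\xi:\xi<\mu\}$. Of two incomparable nodes, each has in its map a certificate that is banned at the other, so (1) follows from Lemma~\ref{clean}.
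\end{proof}

\section{The main theorem}

We now prove Theorem~\ref{main}. Suppose, towards a contradiction, that $A$ is monadically dependent, $A\EQ B$ holds, and $A\SP B$ fails. By Proposition~\ref{base}, every component $C$ over a level has a base $S_C$.

Let $\lambda$ be the least cardinal $\geq\cc$ such that $Q=Q_\lambda$ forces $A\cong B$. If $\lambda>\cc$, then no $\sigma$-closed forcing of size less than $\lambda$ adds an isomorphism, and $\nu^{\aleph_0}<\lambda$ for all $\nu<\lambda$. By Lemma~\ref{bank} there do not exist $\lambda$ disjoint supports. We first arrange that there are many small levels.

\begin{lemma}\label{narrow}
We have $\lambda>\cc$, and the name $\dot g$ can be chosen so that every point has fewer than $\lambda$ partners. If $\lambda$ is singular, the numbers of partners can be bounded by a single $\nu<\lambda$.
\end{lemma}

\begin{proof}
Start with any name. Let $\Lambda=\lambda^{\aleph_0}$, and take a countably closed $N\prec H(\chi)$ of size $\Lambda$ that contains the relevant objects and includes $Q$. It is a level. Let $E=\emptyset$ and $t=\emptyset$, so that there are no resets, and let $P$ be the set of histories that belong to $N$. This is a $\sigma$-closed forcing of size $\Lambda$. It adds an isomorphism, since any point can be settled by a move that adds no pair.

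Let $Z$ be a union of blocks of $\pi\in P$. For $y\in Z$, count the partners of $y$ below $m(y)$. Call $Z$ \emph{narrow} at $\pi$ if these numbers are all $1$, in case $\lambda=\cc$; all less than $\lambda$, in case $\lambda>\cc$ is regular; and bounded below $\lambda$, in case $\lambda>\cc$ is singular. Call $Z$ \emph{wide} at $\pi$ if it is narrow at no extension of $\pi$ in $P$.

Suppose $U$ is narrow at some $\pi$. If $\lambda=\cc$ then $F(\pi)$ is an isomorphism, which is impossible. Otherwise a $Q$-name for a $P$-generic filter through $\pi$ gives the required name. So we assume that $U$ is always wide and derive $A\SP B$.

\begin{claim}
At any $\pi\in P$, all blocks but at most one have wide complement.
\end{claim}

\begin{proof}
Suppose that $X\neq X'$ are blocks, and that extensions $\pi_0$ and $\pi_1$ make $U\setminus X$ and $U\setminus X'$ narrow. Perform the moves of $\pi_0$ outside $X$, and then those of $\pi_1$ inside $X$. By Lemma~\ref{blocks}(3) this is a history. It makes $U$ narrow.
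\end{proof}

If $Z\in N$ is wide at $\pi$, then moves inside $Z$ produce $\Lambda$ extensions of $\pi$ in $P$ with pairwise incompatible maps. Indeed, by giving a point of $Z\cap N$ different partners we get two such extensions if $\lambda=\cc$, and $\lambda$ of them if $\lambda>\cc$ is regular. For singular $\lambda>\cc$ we get $\lambda$ of them in two steps, first splitting into $\cf\lambda$ cases. Now iterate $\omega$ times. When we index these extensions by a set of at most $\Lambda$ objects, we say that we \emph{announce} one of the objects in $Z$.

We build a tree $\T\subseteq P$, taking unions at limits. At a node $\pi$, first announce in $U$ either a countable $S\subseteq U\cap N$ or a special symbol. After announcing $S$, add $S$ to the field, obtaining $\pi_S$. Next announce in $U$ a block $X$ of $\pi_S$. If $U\setminus X$ is wide at $\pi_S$, go on to announce in $U\setminus X$ a current block $X'\subseteq X$ and a condition $q\supseteq m(X')$. This announcement changes neither $X'$ nor its memory, and we finish by extending that memory to $q$.

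Call $y\in U\setminus N$ \emph{stuck} if for no $S$ does its block at $\pi_S$ have wide complement. Any other point is settled at one of the successors just defined. By the Claim and Lemma~\ref{blocks}(1), the stuck points of $A$ lie in a single component over $N$, and so do those of $B$. After announcing the special symbol, we settle the bases of these components by moves that add no pair. This completes the definition of the successors of $\pi$.

Force with $\T$, which is a copy of $\Lambda^{<\omega_1}$ and so adds a $Q$-generic. The union $g_0$ of the $F(\pi)$ along the generic branch is elementary, maps $A\cap N$ onto $B\cap N$, and has every base $S_C$ in its field. It therefore induces a bijection between the components of $A$ and those of $B$. For a component $C$ of $A$, let $g_C$ be a completion of a history on the branch at which $S_C$ is settled. Then $g_C$ maps $C$ onto the corresponding component, and
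$$h=g_0\rest(A\cap N)\ \cup\ \bigcup\nolimits_C g_C\rest C$$
is a bijection from $A$ to $B$.

We check that $h$ preserves $R(z,w)$ for $z\in C$ and $w\notin C$. Take $s\in S_C$ with the same $R$-trace as $z$. Then $h(z)$ and $h(s)=g_0(s)$ have the same $R$-trace too, so by Lemma~\ref{trace} we may replace $z$ by $s$. If $w\notin N$ we replace it in the same way. We are left with two points at which $h$ agrees with $g_0$. Hence $h$ is an isomorphism.

The maps of all histories on the branch are included in $h$, and incomparable nodes of $\T$ have incompatible maps. So Lemma~\ref{criterion} applies, with $F_\pi$ the set of pairs that $\pi$ forces into $h$.
\end{proof}

Fix $\dot g$ as in Lemma~\ref{narrow}. An elementary submodel containing the relevant objects is now a level as soon as $N\cap\lambda\in\lambda$, for regular $\lambda$, or $\nu+1\subseteq N$, for singular $\lambda$.

Call an automorphism of $A$ or $B$ in $V[G]$ \emph{admissible} if it moves each point within its connected component in the graph of partners. Admissible automorphisms form a group and preserve every level setwise. A component is \emph{rigid} if no nontrivial admissible automorphism is the identity outside it. A component contained in a rigid one is rigid.

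\begin{lemma}\label{cut}
Let $C$ be a component over a level.
\begin{enumerate}
\item Suppose $\alpha$ is admissible, $\alpha[C]=C$, and each $z\in C$ has the same traces as $\alpha(z)$. Then $\alpha\rest C$, extended by the identity, is an admissible automorphism.
\item Suppose $C$ is rigid. If two isomorphisms in $V[G]$ pair only partners and agree on $S_C$, then they agree on $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from Lemma~\ref{trace}. In (2), the two isomorphisms differ by an admissible $\alpha$ that fixes $S_C$ pointwise. Then $\alpha$ fixes $C$ and each trace realized in $C$ setwise. By (1) and rigidity it is the identity on $C$.
\end{proof}

\begin{lemma}\label{annulus}
Let $(N_\zeta)_{\zeta\leq\omega_1}$ be a continuous increasing chain of levels, let $C$ be a nonrigid component over $N_{\omega_1}$, and let $C_\zeta$ be the component over $N_\zeta$ that includes $C$. If $C_\zeta\in N_{\zeta+1}$ for all successor $\zeta$, then $C_0\setminus C$ is a support.
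\end{lemma}

\begin{proof}
Only countably many traces are realized in $C$, so there is a successor $\gamma<\omega_1$ such that distinct ones already differ on $N_\gamma$. The component $C_\gamma$ is not rigid. By elementarity some admissible $\alpha$ supported in $C_\gamma$ moves a point of $N_{\gamma+1}$, hence a point outside $C$.

If $\alpha[C]\neq C$, then $\alpha[C]$ is a component included in $C_\gamma\setminus C$, and it is nonrigid by conjugation. Suppose $\alpha[C]=C$. As $\alpha$ fixes the points of $N_\gamma$, any $z\in C$ has the same traces as $\alpha(z)$ on $N_\gamma$, and therefore on $N_{\omega_1}$. By Lemma~\ref{cut}(1) we can cancel the action of $\alpha$ on $C$. What remains is a nontrivial automorphism supported in $C_\gamma\setminus C$.
\end{proof}

The next lemma uses resets at a single level.

\begin{lemma}\label{onelevel}
Let $N$ be a countably closed level of size less than $\lambda$.
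\begin{enumerate}
\item If $\lambda$ is regular and $t\in Q\cap N$, fewer than $\lambda$ components are loose over $(N,t)$.
\item Some component over $N$ is not rigid.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat the two parts together. For (1) let $\theta=\lambda$. For (2) assume that all components are rigid, and let $\theta=|N|$. Let $E=\{N\}$ and, for now, let $t\in Q\cap N$ be arbitrary. Call $y$, and its component, \emph{loose at $\pi$} if $y$ is loose over $(N,m(y)^N)$. By (\ref{keep}) this persists in all extensions. Let $\mu(\pi)$ be the number of components loose at $\pi$.

Let $L(\pi)$ consist of the following extensions of $\pi$.
\begin{enumerate}
\item[(a)] For each countable $S\subseteq U\cap N$, one extension that puts $S$ into the field and adds only points of $N$, together with all its continuations by a single reset.
\item[(b)] For each component $C$ that is loose at $\pi$ or meets the field, and each $z\in S_C$, one ordinary move that puts $z$ into the field.
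\item[(c)] In the proof of (1) only, all ordinary moves that add no pair.
\end{enumerate}
Then $|L(\pi)|\leq\theta+\mu(\pi)$, and each member adds at most one pair outside $N$.

\begin{claim}
Let $\T$ be a tree of histories, closed under unions of countable chains, in which every member of $L(\pi)$ is extended by a successor of $\pi$. Then every point is settled somewhere above every node.
\end{claim}

\begin{proof}
Points of $N$ are settled by (a). Let $y$ lie in a component $C$. If $C$ misses the field, (a) and Lemma~\ref{reset}(2) let us reset the block of $y$ to some $q\in N$. If an extension of $q$ in $N$ decides $y$, we reset to that extension instead, and $y$ is settled by (\ref{keep}). If not, $C$ is loose from then on.

So we may assume that $C$ is loose or meets the field. Using (b) countably often, put $S_C$ into the field. By Lemma~\ref{reset}(1) no further reset affects $y$, so in the proof of (1) we settle $y$ by (c). In the proof of (2) it is settled already. Indeed, any partner of $y$ below a later memory occurs in a completion, and these completions agree on $C$ by Lemma~\ref{cut}(2).
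\end{proof}

Suppose that at least $\theta$ components are loose over $(N,t)$, so that $\mu(\pi)\geq\theta$ for all $\pi$. Pick a loose point from each component loose at $\pi$, and divide these points into $\mu(\pi)$ registers. They form a sparse family $\R(\pi)$ of registers free at $\pi$. Apply Proposition~\ref{coding} with $W=U$. Every member of $L(\pi)$ is tame for any ban for which $\pi$ is safe, so the Claim applies to the resulting tree. Lemma~\ref{criterion} gives $A\SP B$, a contradiction. This proves (1).

For (2), we now know that for each $s\in Q\cap N$ fewer than $|N|$ components are loose over $(N,s)$. Hence $|L(\pi)|\leq|N|$ for all $\pi$. The tree obtained by taking $L(\pi)$ as the set of successors of $\pi$, and unions at limits, is $\sigma$-closed and has size at most $|N|$. By the Claim it adds an isomorphism. This contradicts the minimality of $\lambda$.
\end{proof}

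We finish the proof by considering two cases.

\medskip

\noindent{\em Case 1. $\lambda$ is singular.} Take a continuous chain of levels $(N_\zeta)_{\zeta<\lambda}$ with $|N_\zeta|\leq(\nu+\cc+|\zeta|)^{\aleph_0}$, such that $N_{\zeta+1}$ is countably closed, contains $N_\zeta$ and includes $\zeta+1$. By Lemma~\ref{onelevel}(2) there is a nonrigid component over every $N_\zeta$. We find a family of supports, any two nested or disjoint, that has pairwise disjoint subfamilies of every size below $\lambda$.

If for unboundedly many $\zeta$ there are more than $|\zeta|$ nonrigid components over $N_\zeta$, the nonrigid components over the $N_\zeta$ form such a family. Otherwise, for all large $\zeta$, every nonrigid component over $N_\zeta$ belongs to $N_{\zeta+1}$. Choose a continuous increasing sequence of sufficiently large uncountable cardinals $\delta_i$, cofinal in $\lambda$. For each $i$ choose a nonrigid component over $N_{\delta_{i+1}}$, and let $C^i_\zeta$ be the component over $N_\zeta$ that includes it. For the multiples $\zeta$ of $\omega_1$ in $[\delta_i,\delta_{i+1})$, the sets
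$$H_\zeta=C^i_\zeta\setminus C^i_{\zeta+\omega_1}$$
are $\delta_{i+1}$ disjoint supports, by Lemma~\ref{annulus}. For any $\zeta<\zeta'$ the set $H_{\zeta'}$ lies in a single component over $N_{\zeta+\omega_1}$, so it is inside $H_\zeta$ or disjoint from it. Thus the $H_\zeta$ form the desired family.

By a theorem of Erd\H os and Tarski~\cite{ET}, a partial order with sets of pairwise incompatible elements of every size below a singular cardinal has one of that size. Applied to our family under inclusion, this gives $\lambda$ disjoint supports, a contradiction.

\medskip

\noindent{\em Case 2. $\lambda$ is regular.} There is $t\in Q$ such that, for every set of fewer than $\lambda$ extensions of $t$, some point is decided by none of them. For otherwise, take a countably closed level $N$ of size less than $\lambda$ with $N\cap\lambda\in\lambda$. By elementarity each point is decided by densely many conditions of $Q\cap N$, so this small forcing adds an isomorphism.

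Take a continuous $\in$-chain $(N_\zeta)_{\zeta<\lambda}$ of levels of size less than $\lambda$, with $t\in N_0$ and $N_\zeta\cap\lambda\in\lambda$, such that $N_\zeta$ is countably closed unless $\cf\zeta=\omega$. Let $N_\lambda$ be its union, and put
$$E=\{N_\zeta:\zeta<\lambda,\ \cf\zeta\neq\omega\},\qquad W=U\cap N_\lambda .$$
Let $N_\zeta\in E$ and $s\in Q\cap N_\zeta$. By Lemma~\ref{onelevel}(1), every component loose over $(N_\zeta,s)$ belongs to $N_{\zeta+1}$, and hence has a loose point in $N_{\zeta+1}$.

Consider the tree of components that are loose over $(N,t)$, for $N\in E$, a component lying above those of earlier levels that include it. By the choice of $t$ it has nodes over each $N\in E$, and there are fewer than $\lambda$ of them.

This tree has no cofinal branch. For suppose that $(C_\zeta)$ is one. Some extension of $t$ in $N_{\zeta+1}$ decides all points of a base of $C_\zeta$. If $C_\zeta$ were rigid, this condition would decide all points of $C_\zeta$, by Lemma~\ref{cut}(2), and $C_{\zeta+1}$ would not be loose. So no $C_\zeta$ is rigid. By Lemma~\ref{annulus} the sets $C_\zeta\setminus C_{\zeta+\omega_1}$, for $\zeta$ a multiple of $\omega_1$, are $\lambda$ disjoint supports, which is impossible.

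Over each $N\in E$ there is, by regularity, a node with descendants over all later levels. Over some later level it has infinitely many, since otherwise compactness would give a cofinal branch. We can therefore choose recursively registers $r_\xi$, $\xi<\lambda$, with two properties. If $r_\xi$ has level $N$, its points are loose over $(N,t)$. And $r_\xi$ lies within a single component over a level that is below $N$ but above the levels of all earlier registers. The first property makes $r_\xi$ free at every history. By the second, a two-element set hits at most one of these registers twice, so they form a sparse family.

Apply Proposition~\ref{coding} to this family, letting $L(\pi)$ consist of all extensions of $\pi$ with field in $W$. There are $\lambda$ of these. By Lemma~\ref{criterion}, the following claim yields $A\SP B$.

\begin{claim}
If $\pi$ is safe for a ban on these registers and $y\in U$, then some tame extension of $\pi$ with field in $W$ settles $y$.
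\end{claim}

\begin{proof}
If $y\in W$, add it to the field. Otherwise let $C_N$ be its component over $N\in E$. By \emph{entering} $C_N$ we mean putting a point of $C_N\cap W$ into the field by an ordinary move. By Lemma~\ref{reset}(1) and (\ref{keep}), once $C_N$ has been entered, initial segments of $m(y)$ that lie in $N$ are never lost.

Suppose every $C_N$ meets $W$. Extend $m(y)$ to a condition $q$ that decides $y$, choose $N\in E$ containing $q$, and enter $C_N$. This settles $y$.

Otherwise let $N$ be least such that $C_N$ misses $W$. Then $y$ is not loose over $(N,s)$ for any $s\in Q\cap N$. If the members of $E$ below $N$ have a countable cofinal subset, begin by entering $C_{N'}$ for each $N'$ in that subset, restoring safety each time by Lemma~\ref{clean}. In either case, next take $S$ from Lemma~\ref{reset}(2) and add it to the field. By Lemma~\ref{clean} we can do this safely while adding only points of $N$. Then reset the block of $y$ at $N$. Since $y$ is not loose, we can choose the new memory $q\in N$ so that it decides $y$.

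If we made the initial entries, no reset below $N$ can affect $y$ again, and $y$ is settled. If not, $N$ is the union of the earlier members of $E$. Then $q\in N'$ for one of them, and entering $C_{N'}$ settles $y$.
\end{proof}

Both cases are contradictory, and Theorem~\ref{main} is proved. \qed

\section{The dividing line}

In this section we prove Theorem~\ref{gap}. The existence of a bridge amounts to the consistency of one of countably many first order theories. So by Proposition~\ref{bridge} monadic dependence is absolute. It also passes from $T$ to the members of $\K(T)$. Thus (1) implies (2) by Theorem~\ref{main}, and (2) clearly implies (3).

Assume that $T$ is not monadically dependent. We work in the extension given by the following fact.

\begin{fact}[{\cite[\S2]{SVV}}]\label{svv}
In some forcing extension {\rm CH} holds and there is a family $\F$ of countable partial functions from $\omega_2$ to $\omega_1$, closed under restriction, with the following properties.
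\begin{enumerate}
\item Some $\sigma$-closed forcing adds a total function all of whose countable restrictions are in $\F$.
\item Given $n$-tuples $(h^1_\delta,\dots,h^n_\delta)$ from $\F$, for $\delta$ in a set $X$ of size $\aleph_2$, there are $\delta^*\in X$ and $X'\subseteq X$ of size $\aleph_2$ such that, for $\delta\in X'$ and $l\leq n$, every member of $\F$ that extends $h^l_\delta$ and is defined on $\dom h^l_{\delta^*}$ extends $h^l_{\delta^*}$.
\item For stationarily many countable $x\subseteq\omega_2$, no member of $\F$ is constant on a cofinal subset of $x$.
\end{enumerate}
\end{fact}

Here $\F$ is the family that \cite{SVV} derives from a generic morass. For (1), play the strategy of their Lemma~2.5 against a generic enumeration of $\omega_2$. Property (2) is their Lemma~2.7, and (3) is the last step in the proof of their Lemma~2.8.

We first build an ordered version of their example, with free abelian groups in place of Boolean groups. For countable $u\subseteq\omega_2$, let $G_u$ be the free abelian group on the members of $\F$ with domain $u$. Fix a group ordering of $G_u$ and an injection $k_u:G_u\to\mathcal P(\omega)$. For $u\subseteq v$, restriction of functions induces a homomorphism $G_v\to G_u$. For $\varepsilon=0,1$, let $G^\varepsilon_u$ be the set of elements whose coefficients sum to $\varepsilon$.

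Let $D_\varepsilon$ be the ordered sum of the layers $G_u^\varepsilon$, taken along a fixed well-ordering of the sets $u$. Give it the relation of being in the same layer, the union of the graphs of the restriction homomorphisms, and for each $n$ the relation that holds of $x,y$ in a layer $G_u^\varepsilon$ when $n\in k_u(y-x)$. In any forcing extension, the isomorphisms from $D_0$ to $D_1$ are exactly the maps that translate each layer by some $x_u\in G^1_u$, where $x_v$ restricts to $x_u$ for $u\subseteq v$. By Fact~\ref{svv}(1) a $\sigma$-closed forcing adds one. Let $J_1$ and $J_3$ be $\aleph_1$-saturated dense orders without endpoints, of sizes $\aleph_1$ and $\aleph_3$. We write $D+J$ for $D$ followed by $J$, with $J$ marked by a predicate.

Next we move these structures into $\K(T)$. Fix a shortest bridge for $T$. Given a linearly ordered binary structure $D$, compactness provides arrays indexed by $D\times D$, with the same atomic types as the bridge, in a model of $T$. Let $\widehat D$ be the substructure formed by their entries. Name each array by a predicate, and colour $c^1_{ij}$ by the atomic formulas true of $(i,j)$ in $D$.

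Every isomorphism $D\to D'$ lifts to an isomorphism $\widehat D\to\widehat{D'}$. Conversely, by Lemma~\ref{shortest} any isomorphism $\widehat D\to\widehat{D'}$ is induced by a bijection of the rows and a bijection of the columns. The colours force these to be equal and to be an isomorphism $D\to D'$. All this remains true in forcing extensions. Put
$$A=\widehat{D_0+J_1},\qquad B=\widehat{D_0+J_3},\qquad C=\widehat{D_1+J_1}.$$
All three are isomorphic after forcing with $Q_{\aleph_3}$.

\begin{lemma}
$A\SP B$ and $B\SP C$.
\end{lemma}

\begin{proof}
This is the case of different cardinalities from \cite{VV}, and we recall the argument. Below any condition, some point of the smaller structure has $\aleph_3$ partners. So we can build a tree of conditions in which the successors of a node give one point different partners, and the $\xi$-th successor also decides the $\xi$-th point of the two structures. Lemma~\ref{criterion} applies.
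\end{proof}

\begin{lemma}
$A\SP C$ fails.
\end{lemma}

\begin{proof}
We adapt the proof of \cite[Lemma~3.3]{SVV}. Suppose $I$ is a $\sigma$-closed back-and-forth set. Each $p\in I$ extends to an isomorphism after forcing with $I$. Say that $p$ \emph{fixes} $x_u$ if its domain contains the point $a_i$ whose index $i$ is the zero of $G_u$. Then $p$ determines the translation $x_u$.

The number of terms of $x_u$ is positive and does not decrease as $u$ grows. By $\sigma$-closure there is $p^*\in I$ fixing some $x_{u^*}$, with $n$ terms say, such that whenever an extension of $p^*$ fixes $x_u$ with $u\supseteq u^*$, this $x_u$ has $n$ terms too. Its terms then restrict bijectively to those of $x_{u^*}$, with the same coefficients, and we number them $h^1_u,\dots,h^n_u$ accordingly.

Take a countable $M\prec H(\chi)$ containing these objects, with $M\cap\omega_2$ as in Fact~\ref{svv}(3), and ordinals $\zeta_k$ cofinal in $M\cap\omega_2$. Each step below is carried out in $M$. For $\delta<\omega_2$ choose $p_{\delta,0}\supseteq p^*$ fixing $x_{u^*\cup\{\delta\}}$. For $\delta$ in a set $X_0$ of size $\aleph_2$, the first term has one and the same value $\alpha$ at $\delta$.

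Suppose we have $p_{\delta,k}$ for $\delta$ in a set $X_k$ of size $\aleph_2$. Let $Y_\delta\subseteq D_0+J_1$ be the set of indices of the points in its domain. Choose a countable $u_\delta\supseteq u^*$ that includes every $u$ whose layer meets $Y_\delta$. Extend $p_{\delta,k}$ to $p'_\delta$, which fixes $x_{u_\delta}$ and is defined at $a_i$ for $i\in Y_\delta\cap J_1$. By {\rm CH} we may shrink $X_k$ so that the induced map on $Y_\delta\cap J_1$ does not depend on $\delta$. We may also assume $\min X_k\geq\zeta_k$. Apply Fact~\ref{svv}(2) to the terms of the $x_{u_\delta}$, obtaining $\delta_k$ and $X_{k+1}$.

For $\delta\in X_{k+1}$, let $p_{\delta,k+1}\supseteq p'_\delta$ fix $x_{u_\delta\cup u_{\delta_k}}$ and be defined on the domain of $p_{\delta_k,k}$. Any isomorphism extending $p_{\delta,k+1}$ has the same translation $x_{u_{\delta_k}}$ as $p'_{\delta_k}$, and the same action on $Y_{\delta_k}\cap J_1$. Hence $p_{\delta_k,k}\subseteq p_{\delta,k+1}$.

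The sequence $(p_{\delta_k,k})_k$ is therefore increasing. Take an upper bound in $I$ that fixes $x_u$ for $u=u^*\cup\{\delta_k:k<\omega\}$. Then $h^1_u\in\F$ has value $\alpha$ at every $\delta_k$, contradicting the choice of $M$.
\end{proof}

So $\SP$ is not transitive on $\K(T)$ in this extension, and Theorem~\ref{gap} follows. \qed

\section{Open questions}

Our proof uses the binary vocabulary in an essential way, both to glue maps along blocks and to obtain bases.

\begin{question}
Do Theorems~\ref{main} and~\ref{gap} hold for relations of arbitrary finite arity?
\end{question}

\begin{question}
Let $\kappa>\aleph_1$ be regular. If $\exists$ wins the game of length $\kappa$ on two linear orders, is there a back-and-forth set for them in which all chains of length less than $\kappa$ are bounded?
\end{question}

\end{document}
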